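\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{context*}{Standing Assumption}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{\textbf{Question}}
\newtheorem*{conjecture}{\textbf{Conjecture}}

\numberwithin{equation}{section}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}%
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\newcommand{\Sh}{\mathrm{Sh}}
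\newcommand{\UU}{\mathbb{U}}
\newcommand{\GG}{\mathcal{G}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Cb}{Cb}
\DeclareMathOperator{\Ur}{U}

\begin{document}
\title[Shift Graphs in Stable Graphs]{A Short Proof That Stable Graphs of Large Chromatic Number Contain Shift Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{chromatic number; stable graphs; shift graphs; Taylor's conjecture}
\subjclass[2020]{03C45; 05C15}

\begin{abstract}
We give a short proof, by forking calculus, that a superstable (respectively, stable) graph $G$ with $\chi(G)>\aleph_0$ (respectively, $\beth_2(\aleph_0)$) contains every finite subgraph of some shift graph $\Sh_n(\omega)$, and that one can take $n\leq 2$ when $\Ur(G)\leq 2$. This contains the theorems of Halevi, Kaplan and Shelah on the subject, and lowers their bound in the superstable case from $2^{\aleph_0}$ to $\aleph_0$.
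\end{abstract}

\maketitle

\section{Introduction}
A coloring of a graph $G=(V,E)$ is a function on $V$ taking different values at adjacent vertices, and the chromatic number $\chi(G)$ is the least cardinality of the range of a coloring. Which finite graphs must appear in $G$ when $\chi(G)$ is uncountable? The following answer was suggested by Taylor \cite{Taylor} and by Erd\H{o}s, Hajnal and Shelah \cite{EHS}. It involves the shift graph $\Sh_n(\omega)$, whose vertices are the increasing $n$-tuples of natural numbers, with $(s_0,\dots,s_{n-1})$ joined to $(s_1,\dots,s_n)$ whenever $s_0<\dots<s_n$.

\begin{conjecture}[Strong Taylor's Conjecture]
If $\chi(G)>\aleph_0$ then, for some $n\geq1$, every finite subgraph of $\Sh_n(\omega)$ embeds into $G$.
\end{conjecture}

Hajnal and Komj\'ath \cite{HK} found a counterexample. Halevi, Kaplan and Shelah \cite{HKS1} showed that the conclusion does hold in three cases: if $G$ is $\omega$-stable and $\chi(G)>\aleph_0$; if $G$ is superstable and $\chi(G)>2^{\aleph_0}$; and if $G$ is interpretable in a stable structure all of whose types are stationary and $\chi(G)>\beth_2(\aleph_0)$. In a part of that paper written with Levi, they obtained $n\leq2$ in the first case when $\Ur(G)\leq2$. In \cite{HKS2} they proved the bound $\beth_2(\aleph_0)$ for all stable graphs.

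These proofs first represent a saturated model by terms applied to tuples from an index set. This is done with the saturated Ehrenfeucht--Mostowski models of Lascar, Mariou and Shelah, with representations in free algebras, or with infinitary Ehrenfeucht--Mostowski models. Shift graphs are then located inside graphs on tuples by a separate combinatorial analysis, which in \cite{HKS2} draws on ideas from PCF theory.

We give a single argument for all the cases which needs neither step. Apart from textbook properties of forking, it quotes only the canonical Ramsey theorem.

\begin{theorem*}
Let $G$ be a graph. If
\begin{enumerate}
\item $G$ is interpretable in a superstable structure and $\chi(G)>\aleph_0$, or
\item $G$ is interpretable in a stable structure and $\chi(G)>\beth_2(\aleph_0)$,
\end{enumerate}
then, for some $n\geq 1$, every finite subgraph of $\Sh_n(\omega)$ embeds into $G$.

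If $G$ is superstable, $\chi(G)>\aleph_0$ and $\Ur(G)\leq2$, then this holds with $n\leq2$.
\end{theorem*}

The two items are proved in Corollary \ref{C:main} and the last sentence in Theorem \ref{T:rank}. As $\omega$-stable theories are superstable, item (1) covers the first two cases of \cite{HKS1}, and item (2) covers the third. Item (1) also answers, for superstable graphs, the question in \cite{HKS1} of whether $\chi(G)>\aleph_0$ suffices; this appears to be new.

The proof is organized around \emph{towers}: finite chains of sets, each independent from its image under a fixed automorphism over the image of the previous set. A tower of height $n$ can be amalgamated with itself to give a homomorphic image of $\Sh_n(\omega)$ (Section \ref{S:shift}). If there is no tower, then compactness produces a coloring (Section \ref{S:coloring}). In rank two, a tower can be shortened to height at most two (Section \ref{S:rank}).

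The closest earlier argument is in \cite[Section 3.1]{HKS3}, where Halevi, Kaplan and Shelah find large finite cliques in simple graphs with $|G|\leq 2^\mu$ and $\chi(G)>\mu$. From it we take the ideas of well-ordering the vertices, closing each vertex under bases of non-forking, and passing to a limit of neighbors. Our Lemma \ref{L:free} is an indexed version of their Lemma 3.1, and is akin to the independent systems of \cite[Chapter XII]{Sh}. Their cardinality assumption makes the closures of two suitable neighbors meet only in matching positions. Towers are what allows us to handle the other ways in which closures can meet.

From \cite{HKS1} we take the sorting of edges by patterns of equalities, the observation that patterns with long orbits give bipartite graphs, the reduction of embeddings to homomorphisms, and the use of a canonical base in rank two. Whatever we need of these is proved here. For recent related work see \cite{ABHSZ}, on finite graphs defined by patterns of equalities, and \cite{KNT}, on graphs of $\Ur$-rank one.

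Our argument does not settle the following.
\begin{question}
\begin{enumerate}
\item (From \cite{HKS1}.) Can $\beth_2(\aleph_0)$ be replaced by $\aleph_0$ in item (2)?
\item If $\Ur(G)$ is finite and $\chi(G)>\aleph_0$, can one always take $n\leq\Ur(G)$?
\end{enumerate}
\end{question}

\section{Notation and Preliminaries}
Graphs are symmetric and irreflexive. A homomorphism of graphs maps edges to edges, and an embedding is an injective homomorphism; its image need not be an induced subgraph. We write $[N]^k$ for the set of increasing $k$-tuples from $N\subseteq\omega$. For a nonempty tuple $s$, let $s^L$ be $s$ without its last entry and $s^R$ be $s$ without its first entry. Thus $\Sh_n(\omega)$ has vertex set $[\omega]^n$, and its edges are the pairs $\{s^L,s^R\}$ for $s\in[\omega]^{n+1}$. In particular $\Sh_1(\omega)$ is a complete graph.

\begin{context*}
$T$ is a complete countable stable theory, $\UU$ is a monster model of $T^{eq}$, and $G=(V,E)$ is a graph that is $\emptyset$-definable in a small elementary submodel of $\UU$. The same formulas define a graph $\GG$ in $\UU$.
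\end{context*}

Since $G\prec\GG$, every finite subgraph of $\GG$ embeds into $G$. Sets of parameters are small subsets of $\UU$, and $\acl$ is computed in $T^{eq}$. We use freely the invariance, symmetry, monotonicity, base monotonicity, transitivity and extension properties of forking independence $\ind$, as well as the following; see \cite[Chapters 7 and 8]{TZ}.

\begin{fact}\label{F:forking}
\begin{enumerate}
\item For every element $a$ and set $B$ there is a countable $C\subseteq B$ with $a\ind_CB$. If $T$ is superstable, $C$ can be taken finite.
\item For $C\subseteq B$ and any tuple $\bar a$, we have $\bar a\ind_CB$ if and only if $\bar a$ satisfies no formula over $B$ which forks over $C$. So this condition on $\bar a$ is a partial type over $B$.
\item $A\ind_CB$ if and only if $\acl(AC)\ind_{\acl(C)}\acl(BC)$, and in that case $\acl(AC)\cap\acl(BC)=\acl(C)$.
\item Types over algebraically closed sets are stationary.
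\end{enumerate}
\end{fact}

\begin{remark}\label{R:glue}
Stationarity will be used in this form. Let $g_1,g_2$ be automorphisms that agree on $C=\acl(C)$, and suppose that $A\ind_CB$ and $g_1A\ind_{g_1C}g_2B$. Then some automorphism agrees with $g_1$ on $A$ and with $g_2$ on $B$. Indeed, $g_2^{-1}g_1$ fixes $C$ pointwise and $g_2^{-1}g_1A\ind_CB$, so some automorphism $\tau$ fixing $B$ pointwise agrees with $g_2^{-1}g_1$ on $A$. Take $g_2\tau$.
\end{remark}

The next notion will be applied twice, once to the vertices of $G$ and once to the pieces from which we build a shift graph.

\begin{definition}
Let $(I,<)$ be a well-order and let $\lhd$ be a strict partial order on $I$ such that $i\lhd j$ implies $i<j$. A subset of $I$ is \emph{closed} if it is downward closed under $\lhd$. Given sets $\langle X_i:i\in I\rangle$, put $X_P=\bigcup_{i\in P}X_i$ for $P\subseteq I$, and define $X_{<i}$ and $X_{\lhd i}$ in the same way. The family is \emph{free} if $X_i\ind_{X_{\lhd i}}X_{<i}$ for all $i\in I$.
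\end{definition}

\begin{lemma}\label{L:free}
If $\langle X_i:i\in I\rangle$ is free and $P,Q\subseteq I$ are closed, then $X_P\ind_{X_{P\cap Q}}X_Q$.
\end{lemma}
\begin{proof}
We use induction on the order type of $P\cup Q$, the empty case being trivial. For $i\in P\cup Q$, the sets $P_i=\{j\in P:j<i\}$ and $Q_i=\{j\in Q:j<i\}$ are closed, so by induction
\begin{equation}\label{E:ih}
X_{P_i}\ind_{X_{P_i\cap Q_i}}X_{Q_i}.
\end{equation}
If $P\cup Q$ has no last element, a formula witnessing the failure of the lemma would contradict \eqref{E:ih} for large $i$. So let $i$ be the last element, say $i\in P$. As $X_{\lhd i}\subseteq X_{P_i}\subseteq X_{<i}$, freeness gives $X_i\ind_{X_{P_i}}X_{Q_i}$. By \eqref{E:ih} and transitivity, $X_P\ind_{X_{P_i\cap Q_i}}X_{Q_i}$. This is the conclusion if $i\notin Q$. If $i\in Q$, move $X_i\subseteq X_P$ into the base.
\end{proof}

\section{Constructing a Shift Graph}\label{S:shift}
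In this section we give a condition, in terms of forking, under which $\GG$ contains a shift graph.

\subsection{From Homomorphisms to Embeddings}
The lemma below is a form of \cite[Proposition 3.2]{HKS1}, and rests on the same classical theorem.

\begin{fact}[Erd\H{o}s--Rado \cite{ER}]\label{F:ER}
For every function $h$ on $[\omega]^k$ there are an infinite $N\subseteq\omega$ and $S\subseteq\{0,\dots,k-1\}$ such that, for $s,t\in[N]^k$, $h(s)=h(t)$ if and only if $s_i=t_i$ for all $i\in S$.
\end{fact}

\begin{lemma}\label{L:embed}
Let $H$ be a graph and let $k\geq1$ be least such that there is a homomorphism $h:\Sh_k(\omega)\to H$. Then $\Sh_k(\omega)$ embeds into $H$.
\end{lemma}
\begin{proof}
If $k=1$ then $h$ is injective, so let $k\geq2$. Apply Fact \ref{F:ER} and identify $N$ with $\omega$. Either $h$ is now injective, or $h(s)$ does not depend on $s_i$ for some $i<k$. In the second case, for $u\in[\omega]^{k-1}$ let
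\[g(u)=h(2u_0,\dots,2u_{i-1},\,*\,,2u_i+1,\dots,2u_{k-2}+1),\]
where $*$ is any number making the tuple increasing; there always is one. Given $w\in[\omega]^k$, the tuple
\[s=(2w_0,\dots,2w_i,2w_i+1,\dots,2w_{k-1}+1)\in[\omega]^{k+1}\]
satisfies $h(s^L)=g(w^L)$ and $h(s^R)=g(w^R)$. So $g:\Sh_{k-1}(\omega)\to H$ is a homomorphism, contrary to the choice of $k$.
\end{proof}

\subsection{Towers}

\begin{definition}\label{D:tower}
A \emph{tower of height $n$} consists of an automorphism $\sigma$ of $\UU$ and algebraically closed sets $A_0\subseteq\dots\subseteq A_n$ such that
\begin{enumerate}
\item $\sigma$ fixes $A_0$ pointwise;
\item $\sigma A_k\subseteq A_{k+1}$ and $A_{k+1}\ind_{\sigma A_k}\sigma A_{k+1}$ for all $k<n$;
\item some vertex $a\in A_n$ of $\GG$ is adjacent to $\sigma a$.
\end{enumerate}
Since $\GG$ has no loops, $n\geq1$.
\end{definition}

\begin{example}
In an infinite set with no structure, take distinct $x_0,x_1,\dots$, a permutation $\sigma$ with $\sigma x_i=x_{i+1}$, and $A_k=\acl(x_0,\dots,x_{k-1})$ for $k\leq n$. This is a tower for any $\emptyset$-definable graph in which $(x_0,\dots,x_{n-1})$ is adjacent to $(x_1,\dots,x_n)$.
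\end{example}

\begin{proposition}\label{P:tower}
If there is a tower of height $n$ then, for some $1\leq m\leq n$, every finite subgraph of $\Sh_m(\omega)$ embeds into $G$.
\end{proposition}
\begin{proof}
By Lemma \ref{L:embed}, it is enough to find a homomorphism $\Sh_n(\omega)\to\GG$. Put $A_{n+1}=A_n\cup\sigma A_n$. Well-order $I=\bigcup_{k\leq n+1}[\omega]^k$ so that shorter tuples come first, and let $t\lhd s$ mean that $t$ is a proper, possibly empty, block of consecutive entries of $s$.

We choose automorphisms $h_s$ by induction on $s\in I$, and set $X_s=h_s(A_{|s|})$. We let $h_\emptyset$ be the identity, and for $s$ of length $k+1$ we require that
\begin{enumerate}
\item[(i)] $h_s=h_{s^L}$ and $h_s\sigma=h_{s^R}$ on $A_k$;
\item[(ii)] $X_s\ind_{X_{s^L}X_{s^R}}X_{<s}$.
\end{enumerate}
Condition (i) gives $X_t\subseteq X_s$ for $t\lhd s$. Hence $X_{\lhd s}=X_{s^L}\cup X_{s^R}$, and (ii) says that the family built so far is free.

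Let $s$ have length $k+1$, and suppose that all earlier choices have been made. If $k=0$, the identity satisfies (i). If $k\geq1$, let $t=(s^L)^R=(s^R)^L$. By (i) for $s^L$ and $s^R$, both $h_{s^L}\sigma$ and $h_{s^R}$ agree with $h_t$ on $A_{k-1}$. So $h_{s^L}$ and $h_{s^R}\sigma^{-1}$ agree on $\sigma A_{k-1}$ and map it onto $X_t$. The blocks common to $s^L$ and $s^R$ are exactly the blocks of $t$. Thus Definition \ref{D:tower}(2) and Lemma \ref{L:free} give, respectively,
\[A_k\ind_{\sigma A_{k-1}}\sigma A_k\qquad\text{and}\qquad X_{s^L}\ind_{X_t}X_{s^R}.\]
By Remark \ref{R:glue}, some automorphism agrees with $h_{s^L}$ on $A_k$ and with $h_{s^R}\sigma^{-1}$ on $\sigma A_k$; that is, it satisfies (i). In both cases, by extension, we can follow this automorphism by one that fixes $X_{s^L}\cup X_{s^R}$ pointwise so as to get (ii) as well.

Let $a$ be as in Definition \ref{D:tower}(3). For $s\in[\omega]^{n+1}$, the pair $(h_{s^L}a,h_{s^R}a)=(h_sa,h_s\sigma a)$ is an edge of $\GG$. So $u\mapsto h_ua$ is a homomorphism $\Sh_n(\omega)\to\GG$.
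\end{proof}

\section{Superstable and Stable Graphs}\label{S:coloring}
We now show that a graph without towers can be colored with few colors.

\begin{theorem}\label{T:color}
If there is no tower, then $\chi(G)\leq\beth_2(\aleph_0)$. If in addition $T$ is superstable, then $\chi(G)\leq\aleph_0$.
\end{theorem}
\begin{proof}
Fix a well-order $<$ of $V$. For each $v\in V$ choose a countable set $F(v)\subseteq V_{<v}$, finite if $T$ is superstable, with $v\ind_{F(v)}V_{<v}$. Let $\lhd$ be the transitive closure of the relation $u\in F(v)$. Then $\langle\{v\}:v\in V\rangle$ is a free family.

Let $\bar v=\langle v_i:i<\gamma\rangle$ be the increasing enumeration of the closed set $\{u:u\unlhd v\}$, so that its last entry is $v$. By induction on $v$, the ordinal $\gamma$ is countable, and finite if $T$ is superstable. For $J\subseteq\gamma$ write $v_J=\{v_i:i\in J\}$. The \emph{shape} of $v$ is $\gamma$ together with the relation $\{(i,j):v_i\lhd v_j\}$. It determines for which $J$ the set $v_J$ is closed.

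Let $W$ be the set of all vertices of one shape. For an order-preserving partial injection $f$ from $\gamma$ to $\gamma$ and $v,w\in W$, write $v\to_fw$ if $v$ and $w$ are adjacent and
\[w_i=v_j\iff f(i)=j\qquad\text{for all }i,j<\gamma.\]
Every adjacent pair in $W$ satisfies $v\to_fw$ for some $f$.

\begin{claim}
For every $f$ there is $c_f:W\to\omega$ such that $v\to_fw$ implies $c_f(v)\neq c_f(w)$.
\end{claim}

Given the claim, $v\mapsto\langle c_f(v)\rangle_f$ is a coloring of $W$, and we use disjoint sets of colors for different shapes. If $T$ is superstable, there are countably many shapes and finitely many $f$ for each, so $\chi(G)\leq\aleph_0$. In general there are at most $2^{\aleph_0}$ shapes and at most $2^{\aleph_0}$ maps $f$ for each, so $\chi(G)\leq2^{\aleph_0}\cdot\aleph_0^{2^{\aleph_0}}=\beth_2(\aleph_0)$.

To prove the claim, let $D$ be the set of fixed points of $f$ and let $D_k$ be the domain of the iterate $f^k$. Thus $\gamma=D_0\supseteq D_1\supseteq\dots\supseteq D$ and $D_{k+1}=f^{-1}(D_k)$.

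\medskip
\underline{Case 1:} $D_n=D$ for some $n\geq1$. (This is always so when $\gamma$ is finite.)

Suppose that $v\to_fw$. Then for every $k$,
\[w_{D_k}\cap v_{D_k}=w_{D_{k+1}}=v_{f(D_{k+1})}.\]
It follows by induction on $k$ that $w_{D_k}$ and $v_{D_k}$ are closed: if both are, then so is their intersection $w_{D_{k+1}}$, and then so is $v_{D_{k+1}}$ because $v$ and $w$ have the same shape. By Lemma \ref{L:free}, $\bar w$ therefore satisfies the following conditions on a tuple $\bar x=\langle x_i:i<\gamma\rangle$:
\begin{enumerate}
\item[(a)] the last entry of $\bar x$ is adjacent to $v$;
\item[(b)] $x_i=v_{f(i)}$ for all $i\in D_1$;
\item[(c)] $x_{D_k}\ind_{v_{f(D_{k+1})}}v_{D_k}$ for all $k<n$.
\end{enumerate}
For every $v\in W$, these conditions form a partial type $\pi_v(\bar x)$ over $\bar v$, by Fact \ref{F:forking}(2).

Let $C_v=\acl(v_D)$. We check that $\pi_v\cup\tp(\bar v/C_v)$ is inconsistent. Otherwise $\sigma\bar v\models\pi_v$ for some automorphism $\sigma$ fixing $C_v$ pointwise. Put $A_k=\acl(v_{D_{n-k}})$ for $k\leq n$, so that $A_0=C_v$. For $k<n$, (b) gives $\sigma A_k=\acl(v_{f(D_{n-k})})\subseteq A_{k+1}$, and then (c) for $n-k-1$ gives $\sigma A_{k+1}\ind_{\sigma A_k}A_{k+1}$. By (a), $v\in A_n$ is adjacent to $\sigma v$. This is a tower, a contradiction.

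By compactness, some formula $\theta_v(\bar x)\in\tp(\bar v/C_v)$ is inconsistent with $\pi_v$. Fix, for each countable set $C$, an enumeration by natural numbers of the formulas in $\bar x$ over $C$. Let $c_f(v)$ be the number of $\theta_v$ in the enumeration attached to $C_v$. If $v\to_fw$, then $v_D=w_D$, so $C_v=C_w$. Moreover $\theta_v\neq\theta_w$, since $\bar w$ satisfies both $\pi_v$ and $\theta_w$. Hence $c_f(v)\neq c_f(w)$.

\medskip
\underline{Case 2:} $D_n\neq D$ for all $n\geq 1$.

We show that the undirected graph underlying $\to_f$ has no closed walk of odd length, so that two colors suffice. Let $u^0,\dots,u^m=u^0$ be a closed walk, with $m\geq1$. Choose $i\in D_{2m}\setminus D$ and put $i_p=f^p(i)$ for $0\leq p\leq2m$. These indices are distinct, as $f$ preserves the order and moves $i$. Whenever $v\to_fw$, we have $w_{i_p}=v_{i_{p+1}}$ for all $p<2m$.

Follow the entry of $\bar u^0$ in position $i_m$ along the walk. At each step it passes from some position $i_p$ to $i_{p-1}$ or $i_{p+1}$ in the next tuple, and in $m$ steps $p$ cannot leave $[0,2m]$. At the end it is in position $i_m$ again, because $\bar u^m=\bar u^0$ has no repetitions. So $m$ is even.
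\end{proof}

\begin{corollary}\label{C:main}
Let $G$ be a graph interpretable, possibly with parameters, in a structure $N$. If $N$ is superstable and $\chi(G)>\aleph_0$, or if $N$ is stable and $\chi(G)>\beth_2(\aleph_0)$, then for some $n\geq1$ every finite subgraph of $\Sh_n(\omega)$ embeds into $G$.
\end{corollary}
\begin{proof}
Name the parameters of the interpretation and discard the symbols that it does not use. This preserves stability and superstability. The language is now finite and $G$ is isomorphic to a graph $\emptyset$-definable in $N^{eq}$, so the standing assumption holds. Theorem \ref{T:color} provides a tower, and Proposition \ref{P:tower} applies.
\end{proof}

\section{Bounds in Rank Two}\label{S:rank}
Here $\Ur(G)\leq2$ means that every $1$-type in the theory of $G$ has $\Ur$-rank at most $2$. We need the following standard facts, for which see \cite[Chapter 8]{TZ}.

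\begin{fact}\label{F:rank}
\begin{enumerate}
\item If $C\subseteq B$ and $\Ur(a/C)$ is finite, then $\Ur(a/B)\leq\Ur(a/C)$, with equality if and only if $a\ind_CB$. Also, $\Ur(a/C)=0$ if and only if $a\in\acl(C)$.
\item (Lascar) If $e\in\acl(aC)$ and $\Ur(a/C)$ is finite, then $\Ur(a/C)=\Ur(a/eC)+\Ur(e/C)$.
\item If $B$ is algebraically closed, the canonical base $\Cb(a/B)\subseteq B$ satisfies $a\ind_{\Cb(a/B)}B$, and is contained in $\acl(C)$ whenever $C\subseteq B$ and $a\ind_CB$.
\end{enumerate}
\end{fact}

\begin{theorem}\label{T:rank}
Let $G$ be a superstable graph with $\Ur(G)\leq2$ and $\chi(G)>\aleph_0$. Then every finite subgraph of $\Sh_n(\omega)$ embeds into $G$, for $n=1$ or for $n=2$.
\end{theorem}
\begin{proof}
Let $T$ be the theory of $G$. By Theorem \ref{T:color} there is a tower. Choose one, $\sigma,A_0,\dots,A_n$, of least height. By Proposition \ref{P:tower} it is enough to show that $n\leq2$, so suppose that $n>2$. We work over $A_0$, which $\sigma$ fixes pointwise, and omit it from algebraic closures, ranks and bases of independence.

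Let $a\in A_n$ be a vertex adjacent to $b=\sigma a$, and let $C=\sigma A_{n-1}$. Then $a\ind_Cb$. Neither $a$ nor $b$ lies in $C$: otherwise $\sigma^{-1}a$ or $a$ lies in $A_{n-1}$, and we could drop $A_n$. Also $a$ and $b$ are not independent, or else $A_0\subseteq\acl(a)$ would be a tower of height $1$. Therefore
\[1\leq\Ur(a/C)=\Ur(a/Cb)\leq\Ur(a/b)<\Ur(a)\leq2.\]
So $\Ur(a)=2$ and $\Ur(a/Cb)=\Ur(a/b)=1$, whence $a\ind_bC$. Exchanging $a$ and $b$ in this computation gives $b\ind_aC$.

As $a\ind_Cb$ and $a\ind_bC$, the canonical base $\Cb(a/\acl(Cb))$ is contained in $C\cap\acl(b)$. By superstability there is a finite tuple $e$ from it with $a\ind_eCb$. Since $e\in C\cap\acl(b)$ and $b\ind_aC$, we have $e\in\acl(a)$. Thus $\Ur(e)=\Ur(a)-\Ur(a/e)=1$.

Put $B_1=\acl(\sigma^{-1}e)$ and $B_2=\acl(a)$. As $e\in\acl(a)\cap\acl(b)$ and $a\ind_eb$,
\[B_1\cup\sigma B_1\subseteq B_2\qquad\text{and}\qquad B_2\ind_{\sigma B_1}\sigma B_2.\]
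If $B_1\ind\sigma B_1$, then $A_0\subseteq B_1\subseteq B_2$ is a tower of height $2$, contrary to the choice of $n$. So $e$ forks with $B_1$. Since $\Ur(e)=1$, this means that $e\in B_1$, that is, $\sigma B_1\subseteq B_1$.

Now $B_1\subseteq A_n$. If $k<n$ and $B_1\subseteq A_{k+1}$, then
\[\sigma B_1\subseteq A_{k+1}\cap\sigma A_{k+1}=\sigma A_k\]
by Definition \ref{D:tower}(2) and Fact \ref{F:forking}(3), so $B_1\subseteq A_k$. Hence $e\in B_1\subseteq A_0$, which contradicts $\Ur(e)=1$.
\end{proof}

\end{document}
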